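\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L_0}
\newcommand{\Xc}{\mathcal X}
\newcommand{\MM}{\mathfrak M}
\newcommand{\tS}{\mathsf S}
\newcommand{\tH}{\mathsf H}
\newcommand{\tN}{\mathsf N}
\newcommand{\ind}{\mathbb I}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Honest times and local random countable sets]{On honest times and the classification of local random countable sets over the Wiener noise}
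\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle three questions that remain after the work of Vidmar and Warren on stationary local random countable sets over the Wiener noise. Such a set may consist of stopping times; it may be minimal and avoid all stopping times without having an honest indexation; and it may have no minimal subset. Minimal sets fall into nine classes, according to how they meet stopping times and honest times in the two directions of time, and exactly six classes occur. The other three are excluded by a result of independent interest: in a Brownian filtration, the dual predictable projection of an honest time is singular, as is the running supremum of a local martingale. This also rules out strong solutions of sticky stochastic differential equations in every dimension. Finally, all the sets in question are characterised as sets of times of local maximum.
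\end{abstract}

\maketitle

\section{The Classification Result}

\subsection{Honest times and times of maximum}\label{sub:honest}
Let $B=(B_t)_{t\in\R}$ be the coordinate process on the completed two-sided Wiener space $(\Omega,\F,\prob)$. For $-\infty\le s<t\le\infty$, let $\F_{s,t}$ be generated by the null sets and the increments of $B$ on $(s,t)$. These sigma-fields and the shifts $\Delta_h\omega=\omega(h+\cdot)-\omega(h)$ form the \emph{Wiener noise}. The filtration $\F_t:=\F_{-\infty,t}$ is right-continuous and has only continuous local martingales. Local martingales and semimartingales will be indexed by $[0,\infty)$. Relations between random objects are meant almost surely.

\begin{defn}
A \emph{random time} is a $[-\infty,\infty]$-valued random variable $\rho$. It is \emph{honest} if, for each $t\in\R$, it agrees on $\{\rho<t\}$ with some $\F_t$-measurable $R_t$. \emph{Backward} stopping times and \emph{backward} honest times are defined with $\{\rho>t\}$ and $\F_{t,\infty}$ in place of $\{\rho<t\}$ and $\F_t$.
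\end{defn}

Stopping times are honest. As in the proof of \cite[Lemma 3.2]{Kar}, we may replace $R_t$ by $\sup\{R_q\wedge q: q\in\Q,\ q<t\}$. Then $R$ is left-continuous and adapted, and $R_t=\rho$ for all $t>\rho$ at once. In particular, honesty need only be checked at rational $t$.

Let $\Lc$ be the class of nonnegative local martingales with $L_0=1$ and $L_\infty=0$. Write $L^*$ for the running supremum of $L$, and $\rho_L$ for its last time of maximum. Kardaras \cite[Theorem 1.2]{Kar}, extending a result of Nikeghbali and Yor \cite{NY} to filtrations with jumps, shows that the times $\rho_L$ are exactly the nonnegative honest times that avoid all stopping times. Moreover,
\[
\prob[\rho_L>t\mid\F_t]=\frac{L_t}{L_t^*}=1+\int_0^t\frac{\ud L_s}{L^*_s}-\log L^*_t .
\]
Consequently,
\begin{equation}\label{eq:dict}
\E[K_{\rho_L}]=\E\int_0^\infty K_t\,\ud\log L^*_t\quad\text{for all predictable }K\ge0 .
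\end{equation}
This correspondence between random times and suprema is our starting point.

\subsection{The class $\MM$}

\begin{defn}
A \emph{random countable set} is a set $M=\{S_1,S_2,\dots\}\cap\R$, where the $S_i$ are random times, called an enumeration of $M$. It is \emph{stationary} if $M=h+M\circ\Delta_h$ for every $h\in\R$. It is \emph{local} if $M\cap(s,t)$ has an $\F_{s,t}$-measurable enumeration for all $s<t$. The class of stationary local random countable sets is denoted by $\MM$. A non-empty $M\in\MM$ is \emph{minimal} if its only subsets in $\MM$ are $\emptyset$ and $M$.
\end{defn}

The local maxima of $B$, its local minima and their union belong to $\MM$. Tsirelson \cite{Ts04} asked whether there are other examples, since each would give rise to a nonclassical noise. Vidmar and Warren \cite{VW} found such examples among the zeros of squared Bessel processes driven by $B$.

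Their theory rests on the notion of an \emph{honest indexation} of $M$. This is a shift-covariant family of $\F_{s,t}$-measurable times $\tau_{s,t}\in(s,t)$ such that $M=\{\tau_{p,q}:p<q\text{ rational}\}$ and
\begin{equation}\label{eq:nested}
\tau_{s,t}=\tau_{u,v}\ \text{ on }\{u<\tau_{s,t}<v\},\qquad s\le u<v\le t .
\end{equation}
The model is the last time $\rho_{s,t}$ at which $B$ attains its maximum over $[s,t]$. They prove that an honestly indexed set is minimal, and that it is \emph{thick}: no stopping time belongs to it with positive probability \cite[Theorem 5.9]{VW}. This leaves open how much of $\MM$ the theory describes.
\begin{enumerate}
\item[(Q1)] Is every $M\in\MM$ thick?
\item[(Q2)] Does every minimal set, or at least every thick one, have an honest indexation?
\item[(Q3)] Does every non-empty $M\in\MM$ contain a minimal set?
\end{enumerate}

We say that a non-empty $M\in\MM$ has \emph{forward type}
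\begin{itemize}
\item[$\tS$,] if it is covered by countably many stopping times;
\item[$\tH$,] if it is thick and covered by countably many honest times;
\item[$\tN$,] if no honest time belongs to it with positive probability.
\end{itemize}
The \emph{backward type} is defined likewise, and the \emph{type} is the pair (forward type, backward type). Time reversal preserves $\MM$ and minimality, and swaps the two entries.

\subsection{The class $\Xc$}
Call $t$ a \emph{peak} of a function $x$ if $(x(t)-x(t+u))/|u|\to\infty$ as $u\to0$. Let $\Xc$ consist of the continuous, not necessarily adapted, processes $(X_t)_{t\in\R}$ with the following properties.
\begin{enumerate}
\item[(X1)] For each $h$, the processes $X\circ\Delta_h$ and $X_{h+\cdot}$ have the same increments.
\item[(X2)] On each interval $(s,t)$, $X$ is the sum of an $\F_{s,t}$-measurable continuous process and a locally Lipschitz process.
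\item[(X3)] Every time of local maximum of $X$ is a peak.
\end{enumerate}

\subsection{The results}
The first theorem answers (Q1), (Q2) and (Q3) in the negative, and determines which types are possible.

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item Every minimal set has a type in $\{\tS,\tH,\tN\}^2$.
\item If $M$ is a stationary random countable set, $\rho$ an honest time and $\sigma$ a backward stopping time, then $\prob[\rho=\sigma\in M]=0$. Hence the types $(\tS,\tS)$, $(\tH,\tS)$ and $(\tS,\tH)$ do not occur.
\item Each of the other six pairs is the type of a minimal set. Every honestly indexed set has type $(\tH,\tH)$.
\item There is a dense $M\in\MM$ with no minimal subset.
\end{enumerate}
\end{thm}

Statement (2) depends on the next theorem. A predictable subset of $\Omega\times\R$ is called \emph{null} if it has zero measure under $\prob\otimes\ud t$.

\begin{thm}\label{thm:sing}
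The following hold, also when $B$ has any finite dimension.
\begin{enumerate}
\item Every honest time belongs, where finite, to some null predictable set.
\item The running supremum of a local martingale is singular with respect to Lebesgue measure. So is the local time of a continuous semimartingale at a given level.
\item Suppose that $X-\int_0^\cdot b_t\,\ud t$ is a local martingale, with $b$ predictable. Almost surely, for all $a\in\R$, we have $b_t=0$ for almost every $t$ with $X_t=a$. The local times of $X$ have a jointly continuous version.
\end{enumerate}
\end{thm}

A set of forward type $\tN$ contains no time $\rho_L$. Nevertheless, a counterpart of the characterisation in \cite{Kar} holds for the whole of $\MM$.

\begin{thm}\label{thm:max}
A random set belongs to $\MM$ if and only if it is the set of times of local maximum of some $X\in\Xc$.
\end{thm}

Section \ref{sec:ex} constructs the examples, and Section \ref{sec:proof} completes the proofs. Some comments come first.

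\begin{rem}
Theorem \ref{thm:main}(2) strengthens \cite[Theorem 5.9]{VW}: a stationary set is thick as soon as it is covered by countably many backward honest times. In our example of type $(\tH,\tN)$, all positive points are of the form $\rho_L$ with $L\in\Lc$, and still there is no honest indexation. We do not decide whether every minimal set of type $(\tH,\tH)$ has one.
\end{rem}

\begin{rem}
It is classical that $\ud L^*$ is singular with respect to $\ud\langle L\rangle$. Singularity with respect to $\ud t$ fails in general filtrations. Indeed, sticky Brownian motion solves
\[
\ud X_t=\ind_{\{X_t=0\}}\ud t+\ind_{\{X_t>0\}}\ud W_t,\qquad X_0=0,
\]
and the running supremum of $-\int_0^\cdot\ind_{\{X_t>0\}}\ud W_t$ is $\int_0^\cdot\ind_{\{X_t=0\}}\ud t$. Chitashvili \cite{Chi} and Warren \cite{Wa97} proved that this equation has no strong solution; see \cite{Bass,EP} for the two-sided version.

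Theorem \ref{thm:sing} gives a general statement of this kind. Let $X$ solve $\ud X=\beta(X)\ud t+\Sigma(X)\ud W$ in $\R^d$, with Borel coefficients and generator $\mathcal A$. Suppose that, for some $\phi\in C^2$, with positive probability $X$ spends positive time in $\{\phi=0,\ \mathcal A\phi\ne0\}$. Then $X$ is not a strong solution. Otherwise it could be realised on Wiener space, with $X_0$ a function of the increments before time zero, and $\phi(X)$ would contradict Theorem \ref{thm:sing}(3).
\end{rem}

\begin{rem}
To prove Theorem \ref{thm:sing}, we use \eqref{eq:dict} to replace a running supremum by a single honest time. We then compare that time with its copy for a slightly decorrelated Brownian motion. Such comparisons are due to Tsirelson \cite{Ts97}; see also \cite{BEKSY} for the role of hypercontractivity. Warren \cite{Wa99} applied them to sticky Brownian motion, and his is the closest earlier result that we know. The exhaustion in Lemma \ref{lem:part} is modelled on the decomposition of a random time into thin and thick parts \cite{ACJ}.
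\end{rem}

\section{Examples Built from Times of Maximum}\label{sec:ex}

A time of maximum does not move when its window is moved slightly. We iterate this fact over a sequence of scales, stepping into unexplored noise each time.

\subsection{Chains}
Put $\eps_n=10^{-n^2}$, so that $\eps_{n+1}\le10^{-3}\eps_n$ and $\delta_n:=(\eps_{n+1}/\eps_n)^{1/2}$ is summable. A \emph{rule} is a sequence $f$ of maps $f_n:\{0,1\}^n\to\{-2,2,5\}$. A \emph{chain of rank $N\ge1$} starts from a deterministic point $x_{N-1}$ and deterministic digits $w_1,\dots,w_{N-1}$. For $n\ge N$ it is defined by
\begin{gather*}
m_n=\rho_{x_{n-1},\,x_{n-1}+\eps_n},\qquad
w_n=\ind\{B_{m_n+4\eps_n}>B_{m_n+3\eps_n}\},\\
x_n=m_n+\eps_nf_n(w_1,\dots,w_n).
\end{gather*}
Its \emph{word} is $w=(w_n)_{n\ge1}$ and its \emph{limit} is $S=\lim_n x_n$.

Step $n$ reads the increments on the \emph{window} $[x_{n-1},x_{n-1}+\eps_n]$ and on the \emph{test interval} $[m_n+3\eps_n,m_n+4\eps_n]$. These two intervals are disjoint, and $x_n$ is at distance at least $\eps_n$ from both. Since $|x_n-x_{n-1}|\le6\eps_n$, the limit and all intervals read from step $n$ onwards lie within $6.1\eps_n$ of $x_{n-1}$.

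Set $J_n=(x_{n-1}-7\eps_n,x_{n-1}+7\eps_n)$. Let $\Hc_n$ be generated by the null sets, by $(x_j,w_j)_{j<n}$, and by the path obtained from $B$ on replacing its increments over $J_n$ by zero.

\begin{lem}\label{lem:fresh}
Given $\Hc_n$, where $n\ge N$, the increments of $B$ on $J_n$ are those of a Brownian motion. Moreover, $\Hc_n$ increases to $\F$.
\end{lem}

\begin{proof}
The interval $J_N$ is deterministic. Assume the first claim for $n$. The interval $J_{n+1}$ lies in $J_n$ and misses the window and the test interval. Reveal in turn the increments on the window, on the test interval, and on the rest of $J_n\setminus J_{n+1}$. Each of these sets is determined by what was revealed before it, so the unrevealed increments remain Brownian. This gives the claim for $n+1$. The second claim holds because $B$ is continuous and the $J_n$ decrease to a point.
\end{proof}

In particular, $(w_n)_{n\ge N}$ are independent fair digits. Given $\Hc_n$, the variable $(m_n-x_{n-1})/\eps_n$ has the arcsine law, which gives mass at most $C\sqrt\gamma$ to any interval of length $\gamma$.

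Let $M_f$ be the set of limits of all chains with rational starting point, of any rank and with any initial digits. For a finite word $v$, let $M_f^v$ be the set of limits of those chains among them whose word begins with $v$.

\begin{lem}\label{lem:local}
The sets $M_f$ and $M^v_f$ belong to $\MM$, and $M_f$ is dense.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fresh}, the maximum over each window is attained at a unique, interior point. Hence, almost surely,
\begin{equation}\label{eq:restart}
\rho_{y,y+\eps_n}=m_n\quad\text{for all $y$ sufficiently close to }x_{n-1}.
\end{equation}
For such $y$, the chain of rank $n$ started from $y$ and $w_1,\dots,w_{n-1}$ has the same word and limit as the original chain.

Taking $n=N$ shows that starting points in $\Q$ and in $h+\Q$ produce the same sets, which is stationarity. Taking $n$ large shows that each limit in $(s,t)$ comes, with the same word, from a chain with rational starting point whose first interval $J_N$ lies in $(s,t)$. Such a chain is $\F_{s,t}$-measurable, so the sets are local. Density follows from $S\in J_N$.
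\end{proof}

\subsection{Minimal sets and their types}

\begin{lem}\label{lem:min}
If each $f_n$ depends only on $w_n$, then $M_f$ is minimal.
\end{lem}

\begin{proof}
The limit $S_N(y)$ of a chain of rank $N$ started from $y$ does not depend on the initial digits. Let $M'\subseteq M_f$ belong to $\MM$. By stationarity, $p_N:=\prob[S_N(y)\in M']$ does not depend on $y$. By locality, the event in question lies in $\F_{y-6.5\eps_N,\,y+6.5\eps_N}$.

Fix a chain of rank $N$ with limit $S$, fix $n\ge N$, and put $q_j=\lfloor jx_{n-1}\rfloor/j$. This variable is $\Hc_n$-measurable and takes countably many values. Lemma \ref{lem:fresh} therefore gives $\prob[S_n(q_j)\in M'\mid\Hc_n]=p_n$ once $1/j<\eps_n/2$. By \eqref{eq:restart}, $S_n(q_j)=S$ for all large $j$. Thus
\[
\prob[S\in M'\mid\Hc_n]=p_n,\qquad n\ge N .
\]
Taking expectations shows that all $p_n$ are equal. Since $\Hc_n\uparrow\F$, their common value is $0$ or $1$. Accordingly, $M'=\emptyset$ or $M'=M_f$.
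\end{proof}

\begin{lem}\label{lem:N}
If $f_n\equiv-2$ for infinitely many $n$, then $M_f$ has forward type $\tN$. If $f_n$ is positive for infinitely many $n$, then $M_f$ has backward type $\tN$.
\end{lem}

\begin{proof}
Fix a chain with limit $S$ and an honest time $\rho$, and let $n\ge N$ satisfy $f_n\equiv-2$. Choose a rational $q\in(x_{n-1}-\eps_n/2,x_{n-1})$ as a Borel function of $x_{n-1}$. Since $|S-x_n|\le7\eps_{n+1}$, we have $S<q$. On $\{\rho=S\}$ it follows that $S=R_q$, and so
\[
|m_n-2\eps_n-R_q|\le7\eps_{n+1}.
\]
Now $R_q$ is a function of $x_{n-1}$ and of the increments before $x_{n-1}$. It is therefore conditionally independent of $m_n$ given $\Hc_n$. The arcsine law yields $\prob[\rho=S]\le C\delta_n$, and we let $n\to\infty$.

If $f_n$ is positive and $\rho$ is backward honest, choose $q$ between $x_{n-1}+\eps_n$ and $x_{n-1}+3\eps_n/2$. Then $S>q$. On $\{\rho=S\}$, the time $S$ agrees with a function $R'$ of $q$ and the increments after $q$, and $m_n$ lies within $7\eps_{n+1}$ of $R'-2\eps_n$ or $R'-5\eps_n$. The same argument applies.
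\end{proof}

\begin{lem}\label{lem:SH}
The rule $f_n=2$ gives forward type $\tS$. The rule $f_n=2+3w_n$ gives forward type $\tH$; in fact, each limit is then an honest time that avoids all stopping times.
\end{lem}

\begin{proof}
For both rules, $x_n\ge x_{n-1}+2\eps_n$. Under the first, if $x_{n-1}$ is a stopping time, then $x_n$ is $\F_{x_{n-1}+\eps_n}$-measurable, and hence is a stopping time too. So is the increasing limit $S$.

Consider the second rule and fix $t$. Run the chain on the stopped path $B_{\cdot\wedge t}$, setting $w_n=0$ whenever $m_n+4\eps_n>t$. The limit $R_t$ of this modified chain is $\F_t$-measurable. On $\{S<t\}$ the two chains agree, by induction. Indeed, every window ends before $t$, and a test interval ending after $t$ must have $w_n=0$ because $x_n<t$. Thus $S$ is honest.

Let $\tau$ be a stopping time. Choose a rational $q\in(m_n+5\eps_n/2,m_n+3\eps_n)$ as a Borel function of $m_n$. On $\{\tau=S\}$ we have $w_n=\ind\{\tau>q\}$. The right side is determined by $m_n$ and the increments before $q$. Given these and $\Hc_n$, the digit $w_n$ is fair. Hence $\prob[\tau=S\mid\Hc_n]\le1/2$ for all $n\ge N$. As $\Hc_n\uparrow\F$, this forces $\prob[\tau=S]=0$.
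\end{proof}

\subsection{A set without minimal subsets}
Choose integers $1\le k(n)<n$, for $n\ge2$, so that each positive integer occurs infinitely often. Let $f_1=2$, and let $f_n=4w_{k(n)}-2$ for $n\ge2$. Every digit is then recorded again at arbitrarily small scales.

\begin{lem}\label{lem:nomin}
For this rule, $M_f$ has no minimal subset.
\end{lem}

\begin{proof}
We first show that two chains with the same limit have, almost surely, the same word. Fix the first chain, and put $\gamma=14\eps_{n+1}$ and $z=m_n+2\eps_nf_n(w)=m_n\pm4\eps_n$. Let $E_n$ be the event that the maximum of $B$ over $[z-\gamma,z+\eps_n/4]$, or that over $[z-\eps_n/4,z+\gamma]$, is attained in $[z-\gamma,z+\gamma]$. Given $\Hc_n$ and the increments on the window, $z$ is known, and the increments on both intervals are Brownian. Thus $\prob[E_n]\le C\delta_n$, and only finitely many $E_n$ occur.

Suppose that a second chain has the same limit and a word $w'\ne w$. Then $f_n(w')=-f_n(w)$ for infinitely many $n$. For such $n$, beyond both ranks, $|m'_n-z|=|x'_n-x_n|\le\gamma$. Also, $m_n'$ maximises $B$ over $[m'_n,m_n'+\eps_n/2]$ or over $[m_n'-\eps_n/2,m'_n]$. So $E_n$ occurs infinitely often, which has probability zero.

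It follows that, for each $j$, the sets $M^v_f$ with $v\in\{0,1\}^j$ partition $M_f$. The class $\MM$ is closed under intersection, so a minimal $M'\subseteq M_f$ lies in exactly one of them for each $j$. All chains with limit in $M'$ then have one deterministic word. But each chain has any given word with probability zero. Hence $M'$ is empty, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:sing} and \ref{thm:max}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:sing}(1)}
Let $\widetilde B$ be an independent copy of $B$, and put $B'=\theta B+\sqrt{1-\theta^2}\,\widetilde B$ for $0<\theta<1$. The pair $(B,B')$ is exchangeable. For a Borel set $D$ of paths,
\begin{equation}\label{eq:hyper}
\begin{gathered}
\prob[B\in D,\,B'\in D]\le\prob[B\in D]^{2/(1+\theta)},\\
\lim_{\theta\uparrow1}\prob[B\in D,\,B'\in D]=\prob[B\in D].
\end{gathered}
\end{equation}
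These follow from hypercontractivity \cite{Nel} and strong continuity of the Ornstein--Uhlenbeck semigroup, respectively.

Let $\rho$ be honest, and consider the measure $\Gamma\mapsto\prob[\rho\in\Gamma]$ on predictable sets. Suppose that it is not singular with respect to $\prob\otimes\ud t$. By the Lebesgue decomposition, its restriction to some predictable $\Lambda\subseteq\Omega\times(-T,T]$ is non-zero and at most $C\,\prob\otimes\ud t$. Set $\sigma=\rho$ on $\{\rho\in\Lambda\}$ and $\sigma=\infty$ elsewhere. Then $\prob[\sigma<\infty]>0$, and
\begin{equation}\label{eq:intensity}
\prob[a<\sigma\le b\mid\F_a]\le C(b-a),\qquad a<b .
\end{equation}
The predictable process $R$ of \S\ref{sub:honest} satisfies $R_t=\sigma$ for all $t>\sigma$.

Let $\sigma'=\sigma(B')$, and let $\G_t$ be generated by the null sets and the increments of $(B,\widetilde B)$ before $t$. The increments of $B'$ after $a$ are independent of $\G_a$. Hence \eqref{eq:intensity} holds with $\sigma'$ and $\G_a$ in place of $\sigma$ and $\F_a$. By the monotone class theorem,
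\[
\E[K_{\sigma'};\,\sigma'<\infty]\le C\,\E\int_{-T}^TK_t\,\ud t
\]
for all $(\G_t)$-predictable $K\ge0$.

Take $K_t=\ind\{0<t-R_t\le\eps\}$. Since $R_{\sigma'}=\sigma$ on $\{\sigma<\sigma'<\infty\}$, we obtain
\begin{equation}\label{eq:repel}
\prob[\sigma<\sigma'\le\sigma+\eps]\le\varphi(\eps):=C\int_{-T}^T\prob[0<t-R_t\le\eps]\,\ud t .
\end{equation}
The function $\varphi$ does not depend on $\theta$, and $\varphi(0+)=0$ by dominated convergence.

Next, cut $(-T,T]$ into $n$ equal intervals. By \eqref{eq:hyper} and \eqref{eq:intensity},
\[
\prob[\sigma=\sigma'<\infty]\le n\,(2CT/n)^{2/(1+\theta)} .
\]
Letting $n\to\infty$ shows that this probability is zero for each $\theta<1$.

Finally, fix a finite partition of $(-T,T]$ into intervals $I$ of length at most $\eps$. By \eqref{eq:hyper}, exchangeability and \eqref{eq:repel},
\[
\prob[\sigma<\infty]=\lim_{\theta\uparrow1}\sum_I\prob[\sigma\in I,\ \sigma'\in I]\le2\varphi(\eps).
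\]
Letting $\eps\downarrow0$ contradicts $\prob[\sigma<\infty]>0$. \qed

\subsection{Proof of Theorem \ref{thm:sing}(2) and (3)}
Let $L\in\Lc$, and let $\Gamma$ be a null predictable set containing the honest time $\rho_L$. Taking $K=\ind_{\Gamma^c}$ in \eqref{eq:dict} shows that $\ud L^*$ is carried by $\Gamma$, and is therefore singular.

Now let $U$ be a local martingale with $U_0=0$. For an integer $j\ge1$, put $\zeta_j=j\wedge\inf\{t:U_t=-j\}$. Let $L_t=1+U_{t\wedge\zeta_j}/j$ for $t\le j$, and continue $L$ after time $j$ as a driftless geometric Brownian motion. Then $L\in\Lc$, and $L^*=1+U^*/j$ on $[0,\zeta_j]$. Since $\zeta_j\to\infty$, $U^*$ is singular.

For a continuous semimartingale $X$, the role of \eqref{eq:dict} is played by the balayage formula of Az\'ema and Yor \cite[Theorem VI.4.2]{RY}. With $g_t=\sup\{s<t:X_s=0\}\vee0$, it states that
\[
K_{g_t}|X_t|=K_0|X_0|+\int_0^tK_{g_s}\,\ud|X|_s
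\]
for bounded predictable $K$. By Tanaka's formula, $\ell^\pm:=\int_0^\cdot\ind_{\{X_s=0\}}\ud X^\pm_s$ are one half of the right and left local times at zero.

Each $g_q$ is honest, because $g_q=g_{t\wedge q}$ on $\{g_q<t\}$. Choose a null predictable set $\Gamma$ containing $0$ and all $g_q$ with $q>0$ rational, and let $K=\ind_{\Gamma^c}$. If $t>0$ and $X_t\ne0$, then $g_t=g_q$ for some rational $q$, so $K_{g_t}=0$. The stochastic integral in the formula therefore vanishes identically. Integrating $\ind_{\{X=0\}}$ against it gives
\[
\int_0^\infty K_{g_s}\,\ud(\ell^++\ell^-)_s=0 .
\]
We have $g_s=s$ at all but countably many zeros of $X$, and $\ell^\pm$ are continuous. So $\ud\ell^+$ and $\ud\ell^-$ are carried by $\Gamma$, which proves (2).

In the setting of (3), $\ell^+-\ell^-=\int_0^\cdot\ind_{\{X_t=0\}}b_t\,\ud t$, because $\ud\langle X\rangle$ does not charge $\{X=0\}$. The left side is singular, so $b=0$ almost everywhere on $\{X=0\}$. Apply this to $X-X_{\cdot\wedge s}$ for every $s\ge0$. By Fubini's theorem, almost surely the set
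\[
\{(s,t):s<t,\ X_s=X_t,\ b_t\ne0\}
\]
has zero area. This would fail if $\{t:X_t=a,\ b_t\ne0\}$ had positive measure for some $a$.

By \cite[Theorem VI.1.7]{RY}, the local times have a version that is continuous in $t$ and c\`adl\`ag in the level, with jump $2\int_0^t\ind_{\{X_s=a\}}b_s\,\ud s$ at level $a$. All these jumps vanish. As the local times are monotone in $t$, they are jointly continuous. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:null}
If $M$ is a stationary random countable set and $D\subset\R$ is a Borel set of Lebesgue measure zero, then $M\cap D=\emptyset$.
\end{lem}

\begin{proof}
The probability that $M$ meets $D+h$ does not depend on $h$. Its integral over $h$ is at most $\sum_i\int\prob[S_i\in D+h]\,\ud h=0$.
\end{proof}

\begin{lem}\label{lem:part}
Let $M\in\MM$, and let $\Cc$ be the class of stopping times or that of honest times. There is a unique random countable set $M^\Cc\subseteq M$ that is covered by countably many members of $\Cc$ and such that all members of $\Cc$ avoid $M\setminus M^\Cc$. It belongs to $\MM$.
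\end{lem}

\begin{proof}
Choose a sequence $(\sigma_j)$ in $\Cc$ that maximises
\[
\sum_i2^{-i}\,\prob\big[S_i\in\{\sigma_1,\sigma_2,\dots\}\cap\R\big].
\]
A maximiser exists, because countably many sequences can be merged into one. The set $M^\Cc=M\cap\{\sigma_1,\sigma_2,\dots\}$ has the two stated properties, and they clearly determine it. Since $\Cc$ is invariant under $\sigma\mapsto h+\sigma\circ\Delta_h$, uniqueness gives stationarity.

Fix $s<t$. Repeat the construction with $M\cap(s,t)$ and the class $\Cc'$ of $\F_{s,t}$-measurable members of $\Cc$. This splits $M\cap(s,t)$ into a part $M_1$ covered by countably many members of $\Cc'$ and a part $M_2$ avoided by all of them. Both parts have $\F_{s,t}$-measurable enumerations.

Let $\sigma\in\Cc$, and freeze the increments of $B$ outside $(s,t)$. Membership of $\Cc$ can be tested at rational times, so almost every choice of frozen increments turns $\sigma$ into a member of $\Cc'$. By Fubini's theorem, $\sigma$ avoids $M_2$. Hence $M^\Cc\cap(s,t)=M_1$, which gives locality.
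\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Lemma \ref{lem:part} provides two nested subsets of $M$. If $M$ is minimal, each of them is $\emptyset$ or $M$. The three possibilities are the three forward types, and time reversal gives the backward type.

(2) For predictable $K\ge0$,
\begin{equation}\label{eq:back}
\E[K_\sigma;\,\sigma\in\R]=\int_\R\E[K_t]\,\prob[\sigma\in\ud t].
\end{equation}
Indeed, it suffices to consider $K=\ind_G\ind_{(a,\infty)}$ with $G\in\F_a$, and $G$ is independent of $\{a<\sigma<\infty\}\in\F_{a,\infty}$.

Let $\Gamma$ be the null predictable set that Theorem \ref{thm:sing}(1) attaches to $\rho$. The set $D=\{t:\prob[t\in\Gamma]>0\}$ has Lebesgue measure zero. By Lemma \ref{lem:null} and \eqref{eq:back},
\[
\prob[\rho=\sigma\in M]\le\prob[\sigma\in\Gamma,\ \sigma\notin D]=0 .
\]
This excludes $(\tS,\tS)$ and $(\tH,\tS)$. Time reversal excludes $(\tS,\tH)$.

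(3) By \eqref{eq:nested}, each $\tau_{p,q}$ is both honest and backward honest. Statement (2) and its time reversal then show that an honestly indexed set has type $(\tH,\tH)$. The local maxima of $B$ form such a set, and it is minimal by \cite{VW}. By Lemmas \ref{lem:local}--\ref{lem:SH}, the rules
\[
f_n=2,\qquad f_n=2+3w_n,\qquad f_n=2(-1)^n
\]
give minimal sets of types $(\tS,\tN)$, $(\tH,\tN)$ and $(\tN,\tN)$, respectively. Time reversal supplies $(\tN,\tS)$ and $(\tN,\tH)$.

(4) Combine Lemmas \ref{lem:local} and \ref{lem:nomin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
Let $X\in\Xc$. Its set of local maxima is stationary by (X1). Locally Lipschitz perturbations do not affect peaks. So the local maxima in $(s,t)$ are the peaks of the $\F_{s,t}$-measurable process $Y$ in (X2). To enumerate them, list the last times of maximum of $Y$ over compact rational subintervals, and discard those that are not peaks. Thus the set belongs to $\MM$.

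Conversely, let $M\in\MM$. By Lemma \ref{lem:null}, stationarity and locality, $e(r):=\prob[M\cap(0,r)=\emptyset]$ satisfies $e(r+r')=e(r)e(r')$. If $0<e<1$, then $\ind\{M\cap(0,t)=\emptyset\}/e(t)$ is a martingale whose c\`adl\`ag version jumps, which is impossible. Hence $M$ is empty or dense. In the first case take $X_t=t$. From now on, $M$ is dense.

\begin{lem}
For every $\eps>0$ there are locally finite sets $M_{\eps,k}$ that increase to $M$ as $k\to\infty$, are covariant under all shifts, and are such that $M_{\eps,k}\cap(a,b)$ depends only on the increments on $(a-3\eps,b+3\eps)$.
\end{lem}

\begin{proof}
Enumerate $M\cap(\eps,2\eps)$ by Borel functions $V_i$ of the increments on that interval, with values in $(\eps,2\eps)\cup\{\infty\}$. Let $\Pi_k$ be the locally finite set of $y$ at which $B$ has its strict maximum over $[y-\eps/k,y+\eps/k]$. Define
\[
M_{\eps,k}=\{y+V_i\circ\Delta_y:\ y\in\Pi_k,\ i\le k\}\cap\R .
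\]
Only the identification of the union needs proof.

For each fixed $y$, stationarity shows that the times $y+V_i\circ\Delta_y$ enumerate $M\cap(y+\eps,y+2\eps)$. When $y\in[p,q]$ with $q-p<\eps$, this is, by locality, a jointly measurable statement about $y$ and the increments after $q$. It therefore remains true for the independent time $y=\rho_{p,q}$. Thus it holds at all local maxima of $B$. These form the dense set $\bigcup_k\Pi_k$, so $\bigcup_kM_{\eps,k}=M$.
\end{proof}

Choose $k_n$ inductively so large that, with probability at least $1-2^{-n}$, the set $A_n:=M_{4^{-n},k_n}$ has the following properties:
\begin{itemize}
\item it contains $A_{n-1}\cap[-n,n]$, where $A_0=\emptyset$;
\item it contains $\{S_1,\dots,S_n\}\cap\R$;
\item it has a point within $4^{-n}$ of each point of $[-n,n]$.
\end{itemize}
Almost surely, these properties hold for all large $n$. Define
\[
X_t=-\sum_{n\ge1}3^n\big(\operatorname{dist}(t,A_n)\wedge4^{-n}\big).
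\]
The series converges uniformly, its $n$th term has Lipschitz constant $3^n$, and (X1) holds. To obtain (X2), replace each $A_n$ by its intersection with $(s+3\cdot4^{-n},t-3\cdot4^{-n})$. The resulting process is $\F_{s,t}$-measurable, and on a compact subset of $(s,t)$ only finitely many terms have changed.

If $t\in M$, then $t\in A_n$ for all $n$ from some $N$ onwards. Each term with $n\ge N$ is nonpositive, and equals $-3^n|u|$ at $t+u$ for small $u$. The earlier terms are Lipschitz, so $t$ is a peak of $X$.

If $t\notin M$ and $n$ is large, let $y$ be a point of $A_n$ nearest to $t$. Then $0<|y-t|\le4^{-n}$, and $y\in A_j$ for all $j\ge n$. Hence
\[
X_y-X_t\ge\Big(3^n-\sum_{1\le j<n}3^j\Big)|y-t|>0 ,
\]
and $t$ is not a time of local maximum. Thus (X3) holds, and the set of local maxima of $X$ is exactly $M$. \qed

\end{document}
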